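\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{propo}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Optimal Hermite multipliers in UMD spaces]{The optimal dimension-free multiplier theorem in the Hermite setting for functions with values in UMD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every UMD space $B$ and $1<p<\infty$ we determine the optimal angle of the dimension-free holomorphic functional calculus of the Hermite, Laplace and Ornstein--Uhlenbeck operators on $B$-valued $L^p$ spaces. It equals $\max\{\arcsin|1-2/p|,\omega_B\}$, where $\omega_B$ is the sectoriality angle of the Ornstein--Uhlenbeck operator on $B$-valued $L^2$. We compute $\omega_B$ for Banach lattices and Schatten classes, and we characterize the spaces in which the scalar theorem holds with no loss of angle. We also find the optimal angle for the class of all symmetric convolution semigroups on abelian groups.
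\end{abstract}

\maketitle

\section{Introduction}

A Banach space $B$ is called UMD when the Hilbert transform, acting on $L^p(\R)\otimes B$, is bounded in the norm of $L^p(\R,B)$ for some, and then for all, $1<p<\infty$. We refer to \cite{H1,H2} for the theory of these spaces. All our Banach spaces are complex and nonzero. We write $t_B$ for the supremum of the types of $B$ and $c_B$ for the infimum of its cotypes. If $B$ is UMD, then $t_B>1$.

We consider three operators on $\R^n$. The Hermite operator $\cL=-\Delta+|x|^2$ and the Laplacian $-\Delta$ are taken with Lebesgue measure. The Ornstein--Uhlenbeck operator $\cO=-\Delta+x\cdot\nabla$ is taken with the standard Gaussian measure $\mu_n$. The Hermite functions $h_\alpha$ and the monic Hermite polynomials $H_\alpha$ satisfy
$$
\cL h_\alpha=(2|\alpha|+n)h_\alpha,\qquad \cO H_\alpha=|\alpha|H_\alpha,\qquad \alpha\in\mathbb N^n .
$$
Betancor, Castro, Curbelo, Fari\~na and Rodr\'{\i}guez-Mesa \cite{BCCFR} described the norm of $L^p(\R^n,B)$, for $B$ UMD, by means of square functions associated with $\cL$. These take values in the space $\gamma(H,B)$ of $\gamma$-radonifying operators, where $H=L^2((0,\infty),\frac{dt}t)$. Lacking a vector-valued multiplier theorem for Hermite expansions, they used kernel estimates, whose constants depend on $n$. Multiplier theorems in a fixed dimension were later studied in \cite{BFS}. Our aim is to find the optimal theorem with constants independent of the dimension.

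Let $\Sigma_\theta=\{z\ne0:|\arg z|<\theta\}$. If $A$ is a nonnegative selfadjoint operator and $m\in H^\infty(\Sigma_\theta)$, we define $m(A)$ by the spectral theorem, with $m(0)=0$. We ask for which $\theta$ the estimate
\begin{equation}\label{calc}
\|m(A)f\|_{L^p(B)}\le C\sup_{\Sigma_\theta}|m|\,\|f\|_{L^p(B)},\qquad m\in H^\infty(\Sigma_\theta),\quad f\in(L^2\cap L^p)\otimes B,
\end{equation}
holds with $C$ independent of $n$.

For scalar functions Cowling \cite{Co} obtained the range $\theta>\pi|\frac1p-\frac12|$. The optimal range is $\theta>\phi_p$, where
$$
\phi_p=\arcsin|1-2/p| .
$$
This was proved for $\cO$ by Garc\'{\i}a-Cuerva, Mauceri, Meda, Sj\"ogren and Torrea \cite{GMMST}, and for all symmetric contraction semigroups by Carbonaro and Dragi\v cevi\'c \cite{CD}.

The vector-valued results of Hyt\"onen \cite{Hy} and Xu \cite{Xu} reach angles below $\pi/2$ by interpolating with a Hilbert space, which loses the optimal angle already for $B=\C$. Recently van Neerven \cite{Ne} proved (\ref{calc}) for $\cO$, every UMD space and some $\theta<\pi/2$. He \cite{He} has obtained the optimal angle for $B=\ell^q$.

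We define $\omega(p,B)$ as the infimum of those $\theta\in(0,\pi/2]$ for which
\begin{equation}\label{omega}
\sup_{n\ge1}\ \sup_{|\arg z|\le\pi/2-\theta}\|e^{-z\cO}\|_{L^p(\mu_n,B)\to L^p(\mu_n,B)}<\infty ,
\end{equation}
and we put $\omega_B=\omega(2,B)$. We define $\omega^*(p,B)$ in the same way, with $\cO$ replaced by the operator $\cN$ on $\{-1,1\}^n$ that multiplies the Walsh functions of degree $k$ by $k$. Pisier's theorem \cite{Pi} says that $\omega^*(p,B)<\pi/2$ whenever $t_B>1$. The central limit theorem gives $\omega(p,B)\le\omega^*(p,B)$.

Condition (\ref{omega}) involves one operator at a time and does not require the UMD property. Our first result shows that in UMD spaces it already determines the angle in (\ref{calc}).

\begin{teo}\label{T1}
Let $B$ be a UMD space, let $1<p<\infty$, and let $A$ be one of $\cL$, $-\Delta$, $\cO$.
\begin{enumerate}
\item[$(i)$] If $\omega(p,B)<\theta<\pi$, then (\ref{calc}) holds with $C$ independent of $n$.
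\item[$(ii)$] If $0<\theta<\omega(p,B)$, then there is no such $C$.
\end{enumerate}
Moreover, let $\theta$ be as in $(i)$, and let $\psi\not\equiv0$ be holomorphic in $\Sigma_\theta$ with $|\psi(z)|\le C\min\{|z|^\sigma,|z|^{-\sigma}\}$ for some $\sigma>0$. Then, with constants independent of $n$,
\begin{equation}\label{square}
\|f\|_{L^p(\R^n,B)}\sim\|\psi(t\cL)f\|_{L^p(\R^n,\gamma(H,B))},\qquad f\in L^p(\R^n,B).
\end{equation}
\end{teo}

The Poisson square functions for $\cL$ in \cite{BCCFR} correspond to $\psi(z)=z^{\sigma/2}e^{-\sqrt z}$.

The second result separates the exponent from the Banach space. No smoothness of the norm is assumed, and $B$ need not be reflexive.

\begin{teo}\label{T2}
Let $B$ be a Banach space with $t_B>1$. Then
$$
\omega(p,B)=\max\{\phi_p,\omega_B\},\qquad 1<p<\infty .
$$
\end{teo}

Thus the single number $\omega_B$ gives the optimal angle for all exponents. We can compute it in the main cases.

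\begin{teo}\label{T3}
Let $B$ be a Banach space with $t_B>1$.
\begin{enumerate}
\item[$(i)$] We have $\omega_B\ge\max\{\phi_{t_B},\phi_{c_B}\}$. Equality holds if $B$ is a Banach lattice or a Schatten class $S^r$, $1<r<\infty$.
\item[$(ii)$] $\omega_B=0$ if and only if $t_B=c_B=2$.
\item[$(iii)$] The operator $\cL$ satisfies (\ref{calc}), uniformly in $n$, for all $1<p<\infty$ and all $\theta>\phi_p$ if and only if $B$ is UMD and $t_B=c_B=2$.
\end{enumerate}
\end{teo}

For a UMD lattice the optimal angle is therefore
$$
\arcsin\max\Big\{\Big|1-\frac2p\Big|,\ \frac2{t_B}-1,\ 1-\frac2{c_B}\Big\}.
$$
The case of $S^r$ has the following consequence. If $(a_j)$ are points of a real Hilbert space, $\theta>\phi_r$ and $m\in H^\infty(\Sigma_\theta)$, then $(m(|a_j-a_k|^2))_{j,k}$ is a bounded Schur multiplier on $S^r$. Junge, Le Merdy and Xu \cite[Chapter 8]{JLX} obtained this for $\theta>\pi|\frac1r-\frac12|$.

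Our last result covers semigroups with jumps. By a symmetric convolution semigroup we mean a weakly continuous convolution semigroup of symmetric probability measures on a second countable locally compact abelian group.

\begin{teo}\label{T4}
Let $B$ be a UMD space and $1<p<\infty$. If $\theta>\omega^*(p,B)$, then (\ref{calc}) holds with a common constant for all symmetric convolution semigroups $e^{-tA}$. This is false if $\theta<\omega^*(p,B)$. For UMD lattices and Schatten classes, $\omega^*(p,B)=\max\{\phi_p,\phi_{t_B},\phi_{c_B}\}$.
\end{teo}

We do not treat the critical angle itself. We also do not know whether Theorem \ref{T4} has an analogue for all symmetric contraction semigroups.

Theorems \ref{T1} to \ref{T4} are proved in Sections 2 to 5, in this order. For Theorem \ref{T1} we factor the heat semigroup along a complex ray through one fixed operator, so that the UMD property is needed only for the outer factors. This combines Pisier's transference \cite{Pi} with the Rota--Stein use of reversed martingales. For Theorem \ref{T2} we show that, at a suitable scale, the norm of an approximate eigenfunction varies locally in essentially one direction. The entropy estimate behind this is of a kind familiar from stochastic localization \cite{El,EM}.

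The letter $C$ denotes positive constants, not always the same, which never depend on $n$.

\section{Proof of Theorem \ref{T1}}

The proof has three steps. We write $W_z=e^{z\Delta/2}$ and $\Gamma_\rho=\rho^{\cO}$, $|\rho|<1$. We denote by $\mathcal D_n$ the space of functions on $\R^n$ whose Fourier transform lies in $C_c^\infty(\R^n)\otimes B$. These functions are entire, and $W_z$ acts on them for all $z\in\C$.

For $\omega<\pi/2$ let $\Lambda_\omega=\{e^{-z}:z\in\Sigma_{\pi/2-\omega}\}$. This open set contains a circle $|\rho|=\rho_0$. If $\nu<\pi/2-\omega$, it also contains the arc
\begin{equation}\label{arc}
\{1-re^{i\alpha}:|\alpha|\le\nu\}
\end{equation}
for every small $r>0$. The operators $\Gamma_\rho$ are bounded on $L^p(\mu_n,B)$ uniformly in $n$ and in $\rho$ in compact subsets of $\Lambda_{\omega(p,B)}$.

\subsection{} We first compare the three operators. In this step $B$ is any Banach space. The following lemma is the standard central limit argument (see \cite{Be}).

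\begin{lema}\label{clt}
Let $m$ be smooth and bounded on $(0,\infty)$. Suppose that $m(-\Delta)$ has norm at most $K$ on $L^p(\R^d,B)$ for every $d$. Then $\|m(\cO)P\|_{L^p(\mu_n,B)}\le K\|P\|_{L^p(\mu_n,B)}$ for every $B$-valued polynomial $P$ of mean zero. The same holds with $\cN$ in place of $-\Delta$.
\end{lema}

\begin{proof}
Let $P=\sum_{\alpha\ne0}b_\alpha H_\alpha$. On $\mathbb T^{d}$, $d=nM$, put $y_{jl}=\sqrt{2/M}\cos u_{jl}$ and
$$
Q_\alpha=\prod_{j=1}^n\alpha_j!\,e_{\alpha_j}(y_{j1},\dots,y_{jM}),\qquad Q=\sum_\alpha b_\alpha Q_\alpha,
$$
where $e_k$ is the $k$-th elementary symmetric polynomial. Then $-\Delta Q_\alpha=|\alpha|Q_\alpha$.

Apply the hypothesis to $Q(u)\chi(\varepsilon u)$, with $0\ne\widehat\chi\in C_c^\infty$, and let $\varepsilon\to0$. Since $m(|\xi|^2)$ is smooth near the frequencies of $Q$, we get
$$
\Big\|\sum_\alpha m(|\alpha|)b_\alpha Q_\alpha\Big\|_{L^p(\mathbb T^d,B)}\le K\|Q\|_{L^p(\mathbb T^d,B)}.
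$$
As $M\to\infty$, the sums $\sum_ly_{jl}$ tend in law to independent standard Gaussians. Also $\sum_ly_{jl}^2\to1$ and $\sum_ly_{jl}^k\to0$ for $k\ge3$, and all moments stay bounded. By Newton's identities $(Q_\alpha)$ tends to $(H_\alpha)$ in law, with all moments bounded. This proves the claim. For $\cN$ take $y_{jl}=\varepsilon_{jl}/\sqrt M$.
\end{proof}

In particular $\omega(p,B)\le\omega^*(p,B)$.

The generating function of the Hermite polynomials gives
$$
\Gamma_\rho[e^{i\xi\cdot y}]=e^{i\rho\xi\cdot y-(1-\rho^2)|\xi|^2/2}.
$$
Hence, with $\Gamma_\rho$ acting in $y$, for $s\in\R$ and $f\in\mathcal D_n$,
\begin{gather}
\Gamma_\rho[f(x+sy)]=(W_{(1-\rho^2)s^2}f)(x+\rho sy),\label{meh}\\
\int e^{-i\xi\cdot y}\,\Gamma_\rho[e^{i\xi\cdot y}]\,d\mu_n(y)=e^{-(1-\rho)|\xi|^2}.\label{corr}
\end{gather}
If $U_sF(x,y)=F(x+sy,y)$, then (\ref{corr}) means that
\begin{equation}\label{compr}
W_{2(1-\rho)s^2}f=\int(U_{-s}\Gamma_\rho U_sf)(\cdot,y)\,d\mu_n(y).
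\end{equation}
Finally, Mehler's formula can be written as
\begin{equation}\label{fact}
e^{-z\cL}=M_zW_{\sinh2z}M_z,\qquad M_zf(x)=e^{-|x|^2(\tanh z)/2}f(x),
\end{equation}
for $\Re z>0$ and $|\Im z|<\pi/4$. Here $\Re\tanh z>0$.

\begin{propo}\label{same}
The number $\omega(p,B)$ does not change if $e^{-z\cO}$ is replaced in (\ref{omega}) by $W_z$, acting on $L^p(\R^n,B)$. It does not decrease if $e^{-z\cO}$ is replaced by $e^{-z\cL}$.
\end{propo}

\begin{proof}
Lemma \ref{clt} transfers bounds from $W_{2z}$ to $e^{-z\cO}$. For the converse, $U_s$ is an isometry, so we can use (\ref{compr}) with $\rho$ on the arc (\ref{arc}) and all $s>0$.

By (\ref{fact}), the conjugate of $e^{-\varepsilon^2z\cL}$ by the dilation $f\mapsto f(\cdot/\varepsilon)$ tends strongly to $W_{2z}$ as $\varepsilon\to0$. This gives the last assertion.
\end{proof}

If (\ref{calc}) holds uniformly in $n$ for some $\theta<\pi/2$, we can apply it to $m(\lambda)=e^{-z\lambda}$, $|\arg z|\le\pi/2-\theta$. Proposition \ref{same} gives $\omega(p,B)\le\theta$. This proves $(ii)$.

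\subsection{} Let now $B$ be UMD. A family $\mathcal T$ of operators is $R$-bounded by $K$ if
$$
\E\Big\|\sum_j\varepsilon_jT_jf_j\Big\|^p\le K^p\,\E\Big\|\sum_j\varepsilon_jf_j\Big\|^p
$$
for all finite choices of $T_j\in\mathcal T$ and vectors $f_j$, where the $\varepsilon_j$ are independent signs. $R$-boundedness is preserved by products and by absolutely convex hulls. By the contraction principle, multiplications by uniformly bounded scalar functions form an $R$-bounded family on $L^p(B)$.

We use two further standard facts, in which the bounds depend only on $p$ and $B$.
\begin{enumerate}
\item[(a)] The conditional expectations onto a monotone sequence of $\sigma$-finite $\sigma$-algebras are $R$-bounded on $L^p(B)$. This is Bourgain's version of Stein's inequality \cite[Theorem 4.2.23]{H1}.
\item[(b)] Let $S$ be composition with an invertible measure preserving map. The operators $b(S)$, where $b$ is smooth on $\mathbb T$ and $\|b\|_\infty+\|b'\|_1\le1$, are $R$-bounded on $L^p(B)$.
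\end{enumerate}
For the shift on $\mathbb Z$, (b) holds because the multipliers of arcs are combinations of the identity and two modulated discrete Hilbert transforms, and $b$ is an average of such multipliers (see \cite[Section 8.3]{H2}). The general case follows by Calder\'on's transference along the orbits.

Let $\kappa$ be a symmetric probability measure on a second countable locally compact abelian group $G$. Let $(h_j)_{j\in\mathbb Z}$ be the coordinates of $(G^{\mathbb Z},\kappa^{\mathbb Z})$, and put $L_k=h_1+\dots+h_k$.

\begin{lema}\label{key}
Let $\Gamma$ be a bounded operator on $L^2(\kappa^{\mathbb Z})$ whose tensor extension has norm at most $K$ on $L^p(\kappa^{\mathbb Z},B)$. Then the Fourier multipliers with symbols
$$
\chi\longmapsto\frac{\E\big[\overline{\chi(L_k)}\;\Gamma(\chi(L_k))\big]}{(1+k-k\widehat\kappa(\chi))^4},\qquad\chi\in\widehat G,\quad k\ge1,
$$
are $R$-bounded on $L^p(G,B)$ by $CK$, where $C$ depends only on $p$ and $B$.
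\end{lema}

\begin{proof}
Give $\Omega=G\times G^{\mathbb Z}$ the product of Haar measure and $\kappa^{\mathbb Z}$. Define the random walk $X_0(x,h)=x$, $X_j-X_{j-1}=h_j$. The map $(x,(h_j))\mapsto(x+h_1,(h_{j+1}))$ preserves the measure and takes $X_j$ to $X_{j+1}$. Let $S$ be composition with this map.

Let $\iota f=f(X_0)$ and $Pf=f*\kappa$, and let $E_k$ be the conditional expectation onto $\sigma(X_j:j\ge k)$. Since $\kappa$ is symmetric,
$$
E_k[f(X_{k-j})]=(P^jf)(X_k),\qquad j\ge0 .
$$
Put $b_k(\zeta)=\zeta^k(1+k-k\zeta^{-1})^{-2}$. Expanding in powers of $\zeta^{-1}$, we find
$$
J_kf:=E_k\,b_k(S)\,\iota f=\big((1+k-kP)^{-2}f\big)(X_k).
$$
We have $|b_k|\le1$ on $\mathbb T$ and $|b_k'(e^{it})|\le Ck(1+k|t|)^{-2}$ for $|t|\le\pi$. By (a) and (b), the family $\{J_k\}$ is $R$-bounded from $L^p(G,B)$ to $L^p(\Omega,B)$.

The transposed operators are $J_k'=\iota'\,b_k(S^{-1})E_k$, where $\iota'$ is integration in $h$. For the same reasons they are $R$-bounded from $L^p(\Omega,B)$ to $L^p(G,B)$. Explicitly,
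$$
J_k'F=(1+k-kP)^{-2}\,\E\big[F(\cdot-L_k,h)\big].
$$
Let $\Gamma$ act in the variable $h$. The multipliers in the statement are then $J_k'\Gamma J_k$.
\end{proof}

The next point is that the smoothing factor in Lemma \ref{key} can be removed without any loss of angle.

\begin{propo}\label{Rheat}
If $\nu<\pi/2-\omega(p,B)$, then $\{W_z:|\arg z|\le\nu\}$ is $R$-bounded on $L^p(\R^n,B)$, uniformly in $n$.
\end{propo}

\begin{proof}
Let $A=-\Delta/2$ and
$$
F_t(\rho)=(1+tA)^{-4}e^{-2(1-\rho)tA},\qquad t>0,\quad|\rho|<1 .
$$
Fix an arc (\ref{arc}) in $\Lambda_{\omega(p,B)}$, and a contour $\mathcal C$ in this open set that winds once around the arc. Let $\zeta\in\mathcal C$.

Apply Lemma \ref{key} with $\kappa$ the Gaussian measure of covariance $\delta I$. For $\Gamma$ take $\Gamma_\zeta$ in the variables $h_j/\sqrt\delta$. It is bounded, because functions of finitely many variables are dense. By (\ref{corr}) the symbols are
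$$
\big(1+k(1-e^{-\delta|\xi|^2/2})\big)^{-4}e^{-(1-\zeta)k\delta|\xi|^2}.
$$
If $k=\lceil t/\delta\rceil$ and $\delta\to0$, they converge boundedly to the symbol of $F_t(\zeta)$. The operators therefore converge strongly on $L^2$. By Fatou's lemma, $\{F_t(\zeta):t>0\}$ is $R$-bounded uniformly in $n$ and $\zeta\in\mathcal C$.

Differentiation in $\rho$ multiplies $F_t(\rho)$ by $2tA$. Hence, for $\rho$ on the arc,
$$
e^{-2(1-\rho)tA}=\Big(1+\frac12\partial_\rho\Big)^4F_t(\rho)=\frac1{2\pi i}\int_{\mathcal C}\Big[\Big(1+\frac12\partial_\rho\Big)^4\frac1{\zeta-\rho}\Big]F_t(\zeta)\,d\zeta .
$$
The scalar in brackets is bounded uniformly in $\rho$ and $\zeta$. By Minkowski's inequality and the contraction principle, the operators on the left form an $R$-bounded family. The numbers $2(1-\rho)t$ fill the sector $|\arg z|\le\nu$.
\end{proof}

\subsection{} We pass to the Hermite operator and finish the proof.

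\begin{propo}\label{Rherm}
If $|\nu|<\pi/2-\omega(p,B)$, then $\{e^{-te^{i\nu}\cL}:t>0\}$ is $R$-bounded on $L^p(\R^n,B)$, uniformly in $n$.
\end{propo}

\begin{proof}
Take $|\nu|<\nu_1<\nu_2<\pi/2-\omega(p,B)$. Choose $\delta$ so small that $|\arg\sinh2z|\le\nu_2$ on $V=\{0<|z|\le\delta,\ |\arg z|\le\nu_1\}$. By (\ref{fact}) and Proposition \ref{Rheat}, the family $\{e^{-z\cL}:z\in V\}$ is $R$-bounded uniformly in $n$. It therefore suffices to show that $T=e^{-\delta e^{i\nu}\cL}$ satisfies $\sum_{j\ge0}\|T^j\|\le C$.

For $\tau>0$ the kernel of $e^{-\tau\cL}$ is positive and symmetric, and its integral in one variable is at most $(\cosh2\tau)^{-n/2}$. Choose $\tau$ with $\delta e^{i\nu}-\tau\in V$. Then $\|T\|\le C(\cosh2\tau)^{-n/2}\le1/2$ for all $n$ beyond some $n_0$. For each of the remaining dimensions use
$$
\|T^j\|\le\sum_\alpha e^{-(2|\alpha|+n)j\delta\cos\nu}\|h_\alpha\|_p\|h_\alpha\|_{p'},\qquad j\ge1,
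$$
and the polynomial growth in $|\alpha|$ of the norms of $h_\alpha$.
\end{proof}

We now need three results on functional calculus. Let $e^{-tA}$ be a positive symmetric contraction semigroup, extended to $X=L^p(B)$ with $B$ UMD. We restrict $A$ to the closure of its range, which is complemented by a projection of norm at most $2$.
\begin{enumerate}
\item[(c)] $A$ has a bounded $H^\infty(\Sigma_\theta)$ calculus for every $\theta>\pi/2$ \cite[Theorem 10.7.12]{H2}.
\item[(d)] If $A$ has a bounded $H^\infty$ calculus in some sector and is $R$-sectorial of angle $\omega$, then it has a bounded $H^\infty(\Sigma_\theta)$ calculus for every $\theta>\omega$ \cite[Proposition 5.1]{KW}.
\item[(e)] If $A$ has a bounded $H^\infty$ calculus in a sector smaller than $\Sigma_\theta$, and $\psi$ is as in Theorem \ref{T1}, then $\|f\|_X\sim\|\psi(tA)f\|_{\gamma(H,X)}$. Also $\gamma(H,X)\simeq L^p(\gamma(H,B))$ \cite[Theorems 10.4.16 and 9.4.8]{H2}.
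\end{enumerate}
If $e^{-zA}$ is $R$-bounded on the two rays $\arg z=\pm\nu$, taking Laplace transforms along them shows that $A$ is $R$-sectorial of angle at most $\pi/2-\nu$.

We apply these facts on the disjoint union of all the spaces $\R^n$, so that the resulting constants do not depend on $n$. Propositions \ref{Rheat} and \ref{Rherm} give $(i)$ for $-\Delta$ and $\cL$, and then (e) gives (\ref{square}). Lemma \ref{clt} gives $(i)$ for $\cO$. This completes the proof of Theorem \ref{T1}.

\section{Proof of Theorem \ref{T2}}

We will prove that
\begin{equation}\label{extra}
\omega(p,B)\le\max\{\phi_p,\omega(q,B)\}\qquad\text{whenever }1<q<p\text{ and }2\le p<\infty .
\end{equation}
This suffices. By duality $\omega(p,B)=\omega(p',B^*)$, and we have $\phi_p=\phi_{p'}$ and $t_{B^*}>1$. Thus the case $q=2$ gives $\omega(p,B)\le\max\{\phi_p,\omega_B\}$ for all $p$. The case $p=2$ gives $\omega_B\le\omega(q,B)$ for all $q$. Finally, $\omega(p,B)\ge\omega(p,\C)=\phi_p$ by \cite{Ep}.

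We need three lemmas.

\begin{lema}\label{quasi}
Suppose that $0<\omega=\omega(p,B)<\pi/2$. There is $\lambda\in\{e^{i\omega},e^{-i\omega}\}$ with the following property. Given $\nu_0<\pi/2-\omega$ and $\eta>0$, there exist $n$ and $f\in\mathcal D_n$ such that $\|f\|_p=1$ and
$$
\|W_zf-e^{-\lambda z}f\|_p\le\eta|z|,\qquad|\arg z|\le\nu_0 .
$$
\end{lema}

\begin{proof}
Let $A=-\Delta/2$ on the $\ell^p$-sum of the spaces $L^p(\R^n,B)$. By Proposition \ref{same}, its angle of sectoriality is exactly $\omega$. Dilations show that $A$ is isometrically similar to $tA$ for every $t>0$. If both $e^{i\omega}$ and $e^{-i\omega}$ were in the resolvent set, $A$ would therefore be sectorial of a smaller angle.

So one of these points, say $\lambda$, lies on the boundary of the spectrum and is an approximate eigenvalue. The approximate eigenvectors can be taken in a single summand, and then in the core $\mathcal D_n$. The claim follows from
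$$
W_zf-e^{-\lambda z}f=\int_0^ze^{-\lambda(z-\zeta)}W_\zeta(\lambda-A)f\,d\zeta .\qedhere
$$
\end{proof}

\begin{lema}\label{oned}
Suppose that $|w|<1$ and $|\arg\frac{1-w}{1+w}|<\pi/2-\phi_p$. Then $\Gamma_w$ is bounded on $L^p(\mu_1,E)$ for every Banach space $E$. The bound is independent of $E$ and locally uniform in $w$.
\end{lema}

\begin{proof}
Multiplication by $e^{-u^2/(2p)}$ transfers the problem to Lebesgue measure. The modulus of the kernel becomes $|2\pi(1-w^2)|^{-1/2}e^{-Q(u,v)/4}$, where
$$
Q(u,v)=(a-\beta)u^2-2buv+(a+\beta)v^2,
$$
with $a=\Re\frac{1+w^2}{1-w^2}>0$, $b=\Re\frac{2w}{1-w^2}$ and $\beta=1-\frac2p$. Now
$$
a^2-b^2=\Re\frac{1-w}{1+w}\ \Re\frac{1+w}{1-w}=\cos^2\Big(\arg\frac{1-w}{1+w}\Big)>\beta^2 .
$$
Hence $Q$ is positive definite, and Schur's test applies.
\end{proof}

Given a measurable field of unit vectors $e(x)$ on $\R^n$, we write $y=ue(x)+v$ with $u\in\R$ and $v\perp e(x)$. We define the mixed norm
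$$
\|F\|_{Z}^p=\int_{\R^n}\int_\R\Big(\int_{e(x)^\perp}\|F(x,ue(x)+v)\|_B^q\,d\mu_{n-1}(v)\Big)^{p/q}d\mu_1(u)\,dx .
$$
Let $Y=L^p(dx\,d\mu_n(y),B)$. Since $q<p$, we have $\|F\|_Z\le\|F\|_Y$. The next lemma reverses this inequality, up to a small exponential loss, for the translates of a smooth function.

\begin{lema}\label{flat}
Let $1<q<p$, $p\ge2$, $0<\varepsilon<1$ and $T_0>0$. Put $T_1=T_0\varepsilon^{-\lceil1/\varepsilon\rceil}$. Suppose that $g=W_1h\ne0$, where $h\in\mathcal D_n$ and $\|h\|_p\le3\|g\|_p$. Then there are $T\in[T_0,T_1]$ and a field $e$ such that
$$
\|g(x+\sqrt Ty)\|_Z\ge e^{-9p^2\varepsilon T}\|g\|_p .
$$
\end{lema}

\begin{proof}
Assume $\|g\|_p=1$. Consider the probability densities $\varrho=\|g\|_B^p$ and $\varrho_s=W_s\varrho$, and their Fisher information $I(s)=\int|\nabla\varrho_s|^2/\varrho_s$.

For every unit vector $a$ we have $\partial_ag(x)=\int(a\cdot y)h(x+y)\,d\mu_n(y)$. By H\"older's inequality, $|\nabla\|g\|_B|^p\le W_1(\|h\|_B^p)$ almost everywhere. Since $p\ge2$,
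$$
I(0)\le p^2\int\|g\|_B^{p-2}\,\big|\nabla\|g\|_B\big|^2\le9p^2 .
$$
The density $\varrho$ is bounded and rapidly decreasing. We use the classical facts that $I$ is nonincreasing and that de Bruijn's identity holds (see \cite{Ba}):
\begin{equation}\label{bruijn}
\int\varrho\log\varrho-\int\varrho_T\log\varrho_T=\frac12\int_0^TI(s)\,ds .
\end{equation}
One of the numbers $T=T_0\varepsilon^{-j}$, $1\le j\le\lceil1/\varepsilon\rceil$, satisfies $I(\varepsilon T)-I(T)\le9p^2\varepsilon$. For this $T$, splitting the integral at $\varepsilon T$ gives
\begin{equation}\label{pigeon}
\frac12\int_0^T(I(s)-I(T))\,ds\le9p^2\varepsilon T .
\end{equation}

In the rest of the proof $\E$ refers to the probability measure $\varrho(x+\sqrt Ty)\,dx\,d\mu_n(y)$. Under it $x$ has density $\varrho_T$, and Gaussian integration by parts gives
$$
b(x):=\E[y\mid x]=\sqrt T\,\nabla\log\varrho_T(x),\qquad\E|b(x)|^2=TI(T).
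$$
Take $e=b/|b|$, with any fixed unit vector where $b=0$. Put
$$
R(x,u)=\int\varrho\big(x+\sqrt T(ue(x)+v)\big)\,d\mu_{n-1}(v),\qquad D=\frac{\varrho(x+\sqrt Ty)}{R(x,u)} .
$$
Given $x$, the variable $u$ has mean $|b(x)|$ and density $R/\varrho_T$ with respect to $\mu_1$. A law with mean $a$ has relative entropy at least $a^2/2$ with respect to $\mu_1$. Therefore $\E\log(R/\varrho_T)\ge TI(T)/2$.

The left side of (\ref{bruijn}) equals $\E\log D+\E\log(R/\varrho_T)$. By (\ref{pigeon}) we obtain $\E\log D\le9p^2\varepsilon T$. Finally, Jensen's inequality gives
$$
\|g(x+\sqrt Ty)\|_Z^p=\E\Big[\big(\E[D^{q/p-1}\mid x,u]\big)^{p/q}\Big]\ge\exp\Big(-\Big(\frac pq-1\Big)\E\log D\Big).
$$
Since $\frac1q-\frac1p<1$, the lemma follows.
\end{proof}

We now prove (\ref{extra}). Suppose that $\omega=\omega(p,B)$ is larger than $\omega'=\max\{\phi_p,\omega(q,B)\}$. Since $t_B>1$, we have $0<\omega<\pi/2$. Take $\lambda$ from Lemma \ref{quasi} and fix $0<\nu_0<\pi/2-\omega$. Fix $\rho_0>0$ with $i\rho_0\in\Lambda_\omega$, and put $K=1+\rho_0^{-2}$.

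Choose a closed interval $J$, of length $2\pi\ell>0$, whose points $\alpha$ have the sign of $\arg\lambda$ and satisfy $\pi/2-\omega<|\alpha|<\pi/2-\omega'$. There is $c>0$ with $\Re(\lambda e^{i\alpha})\le-c$ on $J$. We fix $r>0$ so small that
$$
Kr\le\ell c/3,\qquad|1-w^2-Kr^2|\le\sin\nu_0\quad\text{for }|w-1|\le r,
$$
and that every point $w$ of the arc $\mathcal A=\{1-re^{i\alpha}:\alpha\in J\}$ has three further properties: it lies in $\Lambda_{\omega'}$, it satisfies the hypothesis of Lemma \ref{oned}, and $\Re(\lambda(1-w^2))\le-cr$.

For each $x$, the operator $\Gamma_w$ is the product of its actions in $u$ and in $v$. We bound the first by Lemma \ref{oned}, and the second by the definition of $\omega(q,B)$. For every field $e$ this gives
\begin{equation}\label{Zb}
\|\Gamma_wF\|_Z\le C\|F\|_Z,\qquad w\in\mathcal A .
\end{equation}
From here on $C$ may depend on $r$, but not on the parameters chosen below.

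Define $\varepsilon$ by $9p^2\varepsilon=\ell cr/3$. Let $T_0\ge2$ be arbitrary and let $T_1$ be as in Lemma \ref{flat}. Take $f$ from Lemma \ref{quasi}, with a small $\eta$, and put
$$
g=e^{\lambda T_1}W_{T_1}f .
$$
We write $o(1)$ for terms whose norm tends to zero with $\eta$, uniformly in $T\le T_1$ and $|w-1|\le r$. Then $g=f+o(1)$, and $g=W_1h$ with $h=e^\lambda f+o(1)$. So Lemma \ref{flat} applies when $\eta$ is small, and provides $T$ and $e$.

Consider the function
$$
\Phi(w)=\tau_wg,\qquad\text{where }\tau_wg(x,y)=g(x+w\sqrt Ty).
$$
Since $\widehat g$ is smooth and compactly supported, $\Phi$ is an entire function with values in $Y$. For small $\eta$, Lemma \ref{flat} gives
\begin{equation}\label{centre}
\|\Phi(1)\|_Z\ge\tfrac12e^{-\ell crT/3}.
\end{equation}

We next estimate $\Phi$ on the circle $|w-1|=r$. Use (\ref{meh}) with $\rho=i\rho_0$ and $s=\sqrt T\Im w/\rho_0$, and then translate $x$ by $\sqrt T(\Re w)y$. This shows that $\tau_wW_{KT(\Im w)^2}$ is uniformly bounded from $L^p(\R^n,B)$ to $Y$. Since $W_t$ is a contraction for $t\ge0$,
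\begin{equation}\label{transl}
\|\tau_wW_{Kr^2T}\,k\|_Y\le C\|k\|_p,\qquad k\in\mathcal D_n,\quad|w-1|\le r .
\end{equation}
By the choice of $r$, Lemma \ref{quasi} applies to the function
$$
k_w:=e^{\lambda T_1}W_{T_1+(1-w^2-Kr^2)T}f=e^{-\lambda(1-w^2-Kr^2)T}f+o(1).
$$
We have $g=W_{Kr^2T}k_1$. For small $\eta$, (\ref{transl}) yields
\begin{equation}\label{circle}
\|\Phi(w)\|_Z\le\|\Phi(w)\|_Y\le Ce^{Kr^2T}\le Ce^{\ell crT/3},\qquad|w-1|=r .
\end{equation}

On $\mathcal A$ we can do better. By (\ref{meh}), $\Gamma_w\Phi(1)=\tau_wW_{Kr^2T}k_w$. Since $k_1=e^{\lambda(1-w^2)T}k_w+o(1)$, estimate (\ref{transl}) shows that, in $Y$,
$$
\Phi(w)=e^{\lambda(1-w^2)T}\,\Gamma_w\Phi(1)+o(1).
$$
Also $\|\Phi(1)\|_Z\le\|g\|_p\le2$. For small $\eta$, (\ref{Zb}) now gives
\begin{equation}\label{good}
\|\Phi(w)\|_Z\le Ce^{-crT},\qquad w\in\mathcal A .
\end{equation}

The function $\log\|\Phi(w)\|_Z$ is subharmonic, and $\mathcal A$ is a fraction $\ell$ of the circle $|w-1|=r$. The mean value inequality, with (\ref{centre}), (\ref{circle}) and (\ref{good}), leads to
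$$
-\ell crT/3\le C+\ell crT/3-\ell crT .
$$
Thus $\ell crT_0\le3C$. This is impossible, because $T_0$ is arbitrary. Hence (\ref{extra}) holds, and Theorem \ref{T2} is proved.

\section{Proof of Theorem \ref{T3}}

\subsection{} We begin with the lower bound in $(i)$. Let $1<r<\infty$ and $f\in L^r(\R^n)$. The function $y\mapsto f(\cdot+sy)$ has constant norm in $L^r$. By (\ref{compr}), the norm of $W_{2(1-\rho)s^2}$ on $L^r(\R^n)$ is at most that of $\Gamma_\rho$ on $L^2(\mu_n,L^r)$. Hence $\omega_{L^r}\ge\omega(r,\C)=\phi_r$.

The number $\omega_B$ depends only on the finite-dimensional subspaces of $B$. By the Maurey--Pisier theorem \cite{MP}, $\ell^r$, and therefore $L^r$, is finitely representable in $B$ for $r=t_B$ and for $r=c_B$. This gives the lower bound.

The equality cases follow from $\omega_B\le\omega^*(2,B)$ and the next proposition. The reduction to two points is well known, and for the Schatten classes with $p=r$ the estimate goes back to Kriegler \cite{Kr}.

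\begin{propo}\label{two}
Let $B$ be a Banach lattice with $t_B>1$, or $B=S^r$ with $1<r<\infty$. Then $\omega^*(p,B)\le\max\{\phi_p,\phi_{t_B},\phi_{c_B}\}$.
\end{propo}

\begin{proof}
Let first $B$ be finite-dimensional and $\Psi=\|\cdot\|_B^p$. Suppose that $\Psi$ is of class $C^1$ and that $\Psi'$ is locally Lipschitz outside a complex hypersurface. Suppose also that at almost every point, in suitable complex linear coordinates, the Hessian has the form
\begin{equation}\label{hess}
\Psi''(u+iv,u+iv)=Q_1(u)+Q_2(v),\qquad0\le(t-1)Q_2\le Q_1\le(c-1)Q_2 .
\end{equation}
Here $u,v$ are real vectors and $1<t\le c<\infty$. Let $|\nu|\le\pi/2-\max\{\phi_t,\phi_c\}$.

Diagonalize $Q_1$ and $Q_2$ simultaneously. Then $\Psi''(h,e^{i\nu}h)$ is a sum of terms
$$
\big((s-1)u_j^2+v_j^2\big)\cos\nu+(2-s)u_jv_j\sin\nu,\qquad t\le s\le c .
$$
They are nonnegative, because $\cos\nu\ge|1-2/s|$. Integrating along almost every segment and using continuity, we get
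$$
(\Psi'(a)-\Psi'(b))[e^{i\nu}(a-b)]\ge0,\qquad a,b\in B .
$$
Thus $\Psi(a)+\Psi(b)$ does not increase along the flow $\dot a=-\dot b=-e^{i\nu}(a-b)/2$. In other words, $e^{-\tau e^{i\nu}\cN}$, $\tau>0$, is a contraction on $L^p(\{-1,1\},B)$. By Fubini's theorem it is a contraction on $L^p(\{-1,1\}^n,B)$ for every $n$. It remains to verify (\ref{hess}).

Let $B$ be a lattice, and take $1<t<\min\{p,t_B\}$ and $c>\max\{p,c_B\}$. After a renorming, $B$ is $t$-convex and $c$-concave with constants $1$, and its norm is then uniformly smooth \cite[1.d.8, 1.f.1, 1.f.7]{LT}. By approximation with finite-dimensional sublattices we may assume that $B=\C^d$.

On the positive orthant $b\mapsto\Psi(b^{1/t})$ is convex and $b\mapsto\Psi(b^{1/c})$ is concave. In particular $\Psi'$ is locally Lipschitz where no coordinate vanishes. After rotating the coordinates, consider a point $a$ with all $a_j>0$. The Hessian there is $Q_1(u)+Q_2(v)$, where $Q_1$ is the Hessian on the orthant and $Q_2(v)=\sum_ja_j^{-1}\partial_j\Psi(a)v_j^2$. The convexity and concavity just noted give exactly the inequalities in (\ref{hess}).

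For $S^r$ it suffices to consider $d\times d$ matrices. By the singular value decomposition we may take $a=\operatorname{diag}(a_j)$ with $a_j>0$. Write $h=u+iv$ with $u,v$ Hermitian. Apply the Daleckii--Krein formula to the matrix $\left(\begin{smallmatrix}0&a\\a^*&0\end{smallmatrix}\right)$. It shows that the Hessian of $\operatorname{tr}|a|^r$ is $Q_1(u)+Q_2(v)$, with
$$
Q_1(u)=r\sum_{j,k}\frac{a_j^{r-1}-a_k^{r-1}}{a_j-a_k}|u_{jk}|^2,\qquad Q_2(v)=r\sum_{j,k}\frac{a_j^{r-1}+a_k^{r-1}}{a_j+a_k}|v_{jk}|^2 .
$$
The quotient of the two coefficients is $\tanh((r-1)s)/\tanh s$, where $s=\frac12\log(a_j/a_k)$. It lies between $1$ and $r-1$.

Up to a positive factor, passing to $\Psi=(\operatorname{tr}|a|^r)^{p/r}$ adds $(p-r)Q_2(a,u)^2/Q_2(a)$ to $Q_1(u)$. The vector $a$ is an eigenvector of $Q_1$ relative to $Q_2$. Its eigenvalue changes from $r-1$ to $p-1$, and the other eigenvalues are unchanged. So (\ref{hess}) holds with $t=\min\{p,r,2\}$ and $c=\max\{p,r,2\}$.
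\end{proof}

\subsection{} We prove $(ii)$. If $\omega_B=0$, then $t_B=c_B=2$ by $(i)$.

Suppose conversely that $t_B=c_B=2$. Let $d_M$ be the supremum of the Banach--Mazur distances to Hilbert space of the subspaces of $B$ of dimension at most $M$. If $B$ has type $t$ and cotype $c$, the theorems of Kwapie\'n and Tomczak-Jaegermann give $d_M\le CM^{1/t-1/c}$ (see \cite{TJ}). Hence $d_{2^k}^{1/k}\to1$.

For $\alpha\in\R$ consider the unitary operator $\prod_{j\le k}(\cos\alpha+i\sin\alpha\,\sigma_j)$ on $L^2(\{-1,1\}^k)$, where $\sigma_j$ changes the $j$-th sign. Its norm on $B$-valued functions is at most $d_{2^k}$. Following \cite{Pi}, apply it to $\varepsilon\mapsto f(x-\frac12\sum_j\varepsilon_jy_j)$. Then translate $x$ by $\frac12\sum_j\varepsilon_jy_j$, and average over $\varepsilon$ and over independent standard Gaussian vectors $y_j$. We obtain
$$
\|(\cos\alpha+i\sin\alpha\,W_1)^k\|_{L^2(\R^n,B)\to L^2(\R^n,B)}\le d_{2^k}.
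$$
If $\omega_B>0$, Lemma \ref{quasi} gives $|\cos\alpha+ie^{-\lambda}\sin\alpha|\le1$ for all $\alpha$. Differentiating at $\alpha=0$ shows that $e^{-\lambda}$ is real. This is false, because $0<|\Im\lambda|<1$. Thus $\omega_B=0$.

\subsection{} In $(iii)$, sufficiency follows from $(ii)$ and Theorems \ref{T1} and \ref{T2}. Conversely, (\ref{calc}) implies that all the imaginary powers of $\cL$ are bounded on $L^p(\R,B)$, and this characterizes UMD spaces \cite{BCCR}. Theorem \ref{T1} with $p=2$ then gives $\omega_B=0$, and $(ii)$ applies. The proof of Theorem \ref{T3} is complete.

We also justify the statement on Schur multipliers. It suffices to consider finitely many points $a_j\in\R^n$. At the cost of a factor $2$, we may restrict to matrices with $b_{jk}=0$ whenever $a_j=a_k$. The matrix $(e^{i(a_j-a_k)\cdot x}b_{jk})$ has constant norm in $S^r$. Multiply it by $\chi(\varepsilon x)$ as in Lemma \ref{clt}, apply Theorem \ref{T1} for $-\Delta$ on $L^2(\R^n,S^r)$, and let $\varepsilon\to0$.

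\section{Proof of Theorem \ref{T4}}

Let $e^{-tA}$ be convolution with $\kappa_t$, and write $\widehat{\kappa_t}=e^{-ta}$ with $a\ge0$. We apply Lemma \ref{key} with $\kappa=\kappa_\delta$ and
$$
\Gamma=\prod_j\big(\rho I+(1-\rho)\E_j\big),
$$
where $\E_j$ is integration in $h_j$.

The norm of $\Gamma$ on $L^p(B)$ is at most the supremum of the norms of $(2\rho-1)^{\cN}$. Indeed, let $F$ depend on finitely many variables, and take independent copies $h^{1},h^{-1}$ of $h$. Apply $(2\rho-1)^{\cN}=\prod_j(\rho I+(1-\rho)\sigma_j)$ to the function $\varepsilon\mapsto F((h_j^{\varepsilon_j})_j)$. Integrating out the variables $h_j^{-\varepsilon_j}$ gives $\Gamma F$.

By independence, the symbols in Lemma \ref{key} are
$$
\big(1+k(1-e^{-\delta a})\big)^{-4}\big(\rho+(1-\rho)e^{-2\delta a}\big)^k .
$$
If $k=\lceil t/\delta\rceil$ and $\delta\to0$, they converge boundedly to $(1+ta)^{-4}e^{-2(1-\rho)ta}$.

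Let $\nu<\pi/2-\omega^*(p,B)$. The open set $\{\rho:2\rho-1\in\Lambda_{\omega^*(p,B)}\}$ contains an arc (\ref{arc}). The proof of Proposition \ref{Rheat} therefore shows that $\{e^{-zA}:|\arg z|\le\nu\}$ is $R$-bounded, by a constant that depends only on $\nu$, $p$ and $B$. We apply (c) and (d) to the direct sum of an arbitrary sequence of such semigroups. This gives (\ref{calc}), with a common constant, for every $\theta>\omega^*(p,B)$.

No smaller angle is possible, since $e^{-t\cN}$ is itself a symmetric convolution semigroup on $\{-1,1\}^n$. The formula for lattices and Schatten classes follows from Proposition \ref{two}, the inequality $\omega^*(p,B)\ge\omega(p,B)$, and Theorems \ref{T2} and \ref{T3}. This proves Theorem \ref{T4}.

\end{document}
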